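# Correlation Times of Rare Earth Ions in Phosphate Glasses at Arbitrary Concentration

Claude

*Autonomous unpublished manuscript*

**Abstract**

The relaxation of nuclear spins by randomly placed rare earth ions has been analysed in the model used to obtain ionic correlation times from $^{31}$P NMR in phosphate glasses. Every nucleus is coupled to every ion, and the diffusion barriers and exclusion zones may overlap. Upper and lower bounds on the Laplace transform of the magnetization recovery have been proved for all ion concentrations, spin diffusion coefficients and barrier radii. They involve only the solution of a radial equation for one ion.

Given the other parameters of the sample, the bounds confine the spectral density of the ion, and hence its correlation time, to a calculable interval. The relative width of the interval for the spectral density is bounded independently of these parameters. No recovery function is assumed, and no choice between the diffusion limited and rapid diffusion cases is needed.

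## I. Introduction

Electron spin relaxation in rare earth metaphosphate glasses (REMG) is difficult to measure by pulsed EPR. Goudemond, Keartland, Hoch and Saunders$^{1}$ obtained the correlation times $\tau_e$ of Er, Nd, Sm and Gd ions from $^{31}$P nuclear spin-lattice relaxation (NSLR) instead. They divided the glass into diffusive, non-diffusive and exclusion zones, and fitted the recovery to an exponential plus a stretched exponential. The fitted rate was converted to $\tau_e$ using diffusion limited [DL] and rapid diffusion [RD] expressions. These originate in the theory of isolated centres,$^{2-6}$ and their error in a concentrated glass was not determined.

Other treatments leave this question open. The product of an exponential and a stretched exponential used by Malkin *et al.*$^{7}$ is derived for low concentrations. Many-centre theories$^{8}$ are approximate, and the product law of Selco *et al.*$^{9}$ rests mainly on fits to experiment and simulation. The many-ion problem is exactly soluble without spin diffusion,$^{10}$ and in that case $\tau_e$ may also be found from the ratio $T_1/T_2$.$^{11}$ The closest rigorous results are the variational bounds for diffusion among absorbing spheres,$^{12-15}$ which include neither long-range sinks nor reflecting barriers.

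In the present work the three-zone model has been treated with all ions present. An inversion from the recovery curve to $\tau_e$ has been obtained, with a proved error bound which is uniform in the concentration. No new measurements are reported.

## II. Theory

The ions are placed independently at random (Poisson statistics) at points $\mathbf y_i$, with concentration $n_s$. A nucleus is observed if no ion lies within the exclusion radius $\rho_c$. It belongs to the diffusive region $\Omega$ if no ion lies within the barrier radius $b_0$, where $0<\rho_c\le b_0$. The deviation $m(\mathbf x,t)$ of the magnetization from equilibrium is initially 1 and obeys the usual equation$^{2,7}$

$$\frac{\partial m}{\partial t}=D\nabla^2m-Um,\qquad U=\sum_iV(|\mathbf x-\mathbf y_i|),\qquad V(r)=\frac{C}{r^6}. \tag{1}$$

No flux crosses the boundary of $\Omega$, and the diffusion term is absent outside $\Omega$. The ion dynamics enter through

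$$C=C_0\frac{\tau_e}{1+\omega_n^2\tau_e^2},\qquad C_0=\tfrac25(\gamma_I\gamma_S\hbar)^2S(S+1), \tag{2}$$

where $\omega_n$ is the nuclear Larmor frequency.

The normalised signal is $M(t)=\langle m\rangle$, averaged over all observed nuclei. For $p>0$ we define

$$F(p)=\int_0^\infty e^{-pt}M(t)\,dt=\frac1{p+W(p)}. \tag{3}$$

The rate $W(p)$ is found by integrating the data, and equals $1/T_1$ for an exponential recovery.

The corresponding quantity for a single ion is

$$\kappa(p)=\min_u\left\{\int_{r>\rho_c}\!\left[p(1-u)^2+Vu^2\right]d^3r+D\int_{r>b_0}\!|\nabla u|^2d^3r\right\}. \tag{4}$$

The minimiser is $u=p/(p+V)$ in the shell $\rho_c<r<b_0$. Outside the barrier it solves

$$\frac{D}{r^2}(r^2u')'=Vu-p(1-u),\qquad u'(b_0)=0,\quad u(\infty)=1. \tag{5}$$

The overlap of barriers is described by

$$\eta=\frac{4\pi}3n_sb_0^3,\qquad g=\min\left\{\frac49,\frac1{3\eta}\right\}+0.85\,e^{-5\eta/3}<1.3. \tag{6}$$

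The main result is that, for all positive $n_s$, $C$, $D$ and $p$, and all $\rho_c\le b_0$,

$$W(p)\le n_s\,\kappa\big(p+W(p)\big), \tag{7}$$

$$\frac1{W(p)}\le\frac1{n_s\kappa(p)}+\frac gp, \tag{8}$$

$$\frac1{W(p)}\le\frac{1+6\eta}{n_s\kappa(p)}. \tag{9}$$

These inequalities may be inverted for $C$. For a measured $W=W(p)$, put $x=W/p$ and

$$\lambda=\min\{1+6\eta,\ (1-gx)^{-1}\},$$

omitting the second entry if $gx\ge1$. Let $C_-$ and $C_+$ be the unique solutions of the one-ion equations

$$n_s\kappa(p+W;C_-)=W,\qquad n_s\kappa(p;C_+)=\lambda W. \tag{10}$$

Then

$$C_-\le C\le C_+\le\Lambda C_-,\qquad \Lambda=\lambda^2\max\{\lambda^2,\,1+x\}. \tag{11}$$

In particular, $\Lambda\le(1-1.3x)^{-4}$ whenever $1.3x<1$, whatever the values of $n_s$, $D$, $b_0$ and $\rho_c$.

## III. Details of the Calculation

We begin with the one-ion problem. Unmarked integrals extend over $r>\rho_c$. The subscript $d$ restricts an integral, or $\kappa$, to $r>b_0$. The maximum principle gives $0\le u\le1$, and comparison with a multiple of $r^{-6}$ gives $w\equiv1-u=O(r^{-6})$. Define

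$$s=pw,\qquad q=Vu,\qquad\sigma=q-s,\qquad\mathbf j=-D\nabla u,\qquad K=\frac1D\int j^2,$$

with $\mathbf j=0$ in the shell, where $\sigma$ also vanishes. Equation (5) reads $\nabla\cdot\mathbf j=-\sigma$. Multiplying by $1$, $s$ and $u$ in turn and integrating gives

$$\int\sigma=0,\qquad\int s\sigma=pK,\qquad\kappa=\int\left(\frac{s^2}p+\frac{q^2}V\right)+K=\int s=\int q. \tag{12}$$

The same relations hold for $\kappa_d$.

The function $u$ is non-decreasing for $r>b_0$. To see this, let $\Phi=4\pi r^2Du'$, so that $\Phi'=4\pi r^2\sigma$, and suppose that $\Phi<0$ on a maximal interval $(r_1,r_2)$. Both $u$ and $V$ decrease there, so $\sigma$ decreases. Since $\Phi(r_1)=0$, $\sigma$ is negative at points arbitrarily near $r_1$, and hence throughout the interval. It follows that $r_2=\infty$, which contradicts $u\le1=u(\infty)$.

A non-decreasing $u$ is a positive superposition of step functions. For $r>b_0$, $q$ is therefore a weighted mean of the functions $3\kappa_dr_0^3/(4\pi r^6)$, each supported on $r>r_0$, with $r_0\ge b_0$. Each has integral $\kappa_d$ and square integral $\kappa_d^2/(4\pi r_0^3)$. Using convexity, the identity $\int_dq^2=\int_ds^2+2pK+\int\sigma^2$, and $\sigma\le q$, we obtain

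$$\int_ds^2\le\int_dq^2\le\frac{\kappa_d^2}{4\pi b_0^3},\qquad0\le\Phi(r)\le\kappa_d\left(1-\frac{b_0^3}{r^3}\right). \tag{13}$$

A cut-off function will be needed. Let $t_b=b_0^6/C$, and set $\theta=1-t_bV$ for $r>b_0$ and $\theta=0$ otherwise. Equation (13) and elementary integration give

$$\begin{aligned}\int j^2&\le\frac9{14}\frac{\kappa_d^2}{4\pi b_0},&\left|\int\mathbf j\cdot\nabla\theta\right|&\le\frac{\kappa_d}3,\\ \int|\nabla\theta|^2&=\frac{36}{11}\,4\pi b_0,&\int\frac{|\nabla\theta|^2}V&=\frac{36}5\,4\pi b_0t_b.\end{aligned} \tag{14}$$

A change of length scale by $\ell$ in Eq. (4) shows that

$$\kappa(p;C,D,b_0,\rho_c)=\ell^3\kappa(p;C\ell^{-6},D\ell^{-2},b_0/\ell,\rho_c/\ell).$$

Also, $\kappa$ is homogeneous of degree one in $(p,C,D)$, non-decreasing in each of these, and non-increasing in the two radii. For $\mu\ge1$, the choices $\ell=\mu^{-1/6}$ and $\ell=\mu^{1/4}$ therefore give

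$$\kappa(\mu p;C)\le\mu^{1/2}\kappa(p;C),\qquad\kappa(p;\mu C)\ge\mu^{1/4}\kappa(\mu^{1/2}p;C). \tag{15}$$

The first inequality applies also to $\kappa_d$, which is the case $\rho_c=b_0$. Hence

$$\frac1p\int_ds^2=p\frac{d\kappa_d}{dp}\le\frac{\kappa_d}2. \tag{16}$$

We now turn to the many-ion problem. Seen from an observed nucleus, the ions form a Poisson distribution on $r>\rho_c$. A subscript $i$ denotes a one-ion function centred on ion $i$. Two standard rules$^{16}$ will be used. The first is $\langle\prod_iv_i\rangle=\exp[-n_s\int(1-v)]$. The second is that a sum over distinct ions is averaged by adding those ions to an independent configuration and integrating over each with weight $n_s\,d^3r$. In particular, a term which is odd under inversion of one ion through the nucleus averages to zero. We refer to this as the parity rule.

Let $\phi=p\int_0^\infty e^{-pt}m\,dt$, so that $0\le\phi\le1$ and $\langle\phi\rangle=pF$. Gradients of many-ion fields are taken in $\Omega$ and set to zero elsewhere. Statistically homogeneous fields may be integrated by parts under the average. This follows on multiplying by a smooth function $\chi(\mathbf x)$ of compact support, integrating and averaging, since the extra term is proportional to $\int\nabla\chi=0$. (Testing the equation for $\phi$ with $\chi^2\phi$ shows that $\langle|\nabla\phi|^2\rangle$ is finite.) Equation (1) thus gives

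$$\langle p(\phi-1)\psi+U\phi\psi+D\nabla\phi\cdot\nabla\psi\rangle=0$$

for every homogeneous $\psi$ for which

$$E[\psi]=\langle p(1-\psi)^2+U\psi^2+D|\nabla\psi|^2\rangle$$

is finite. Consequently $\phi$ minimises $E$, and putting $\psi=\phi$ gives

$$\min E=p-p^2F=\left(\frac1p+\frac1W\right)^{-1}. \tag{17}$$

To prove Eq. (7), put $P=p+W=1/F$ and take a product trial function of Jastrow type,$^{17}$ $\psi=c\prod_iu_i$. In this paragraph only, $u$ is the one-ion solution at $P$. With $z=n_s\int w^2$, the Poisson rules give $\langle\psi\rangle^2/\langle\psi^2\rangle=e^{-z}$. The cross terms in $|\nabla\psi|^2$ vanish by parity, and the restriction to $\Omega$ can only reduce the diagonal terms. Thus

$$\langle U\psi^2+D|\nabla\psi|^2\rangle\le\left[n_s\kappa(P)-Pz\right]\langle\psi^2\rangle .$$

Minimising over $c$ and using Eq. (17), we find $F\ge e^{-z}/[p+n_s\kappa(P)-Pz]$. Therefore

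$$p+n_s\kappa(P)\ge P(z+e^{-z})\ge P,$$

which is Eq. (7).

The other two inequalities use a complementary principle, of the kind employed for absorbing spheres.$^{12,14}$ Let $\mathbf J$ be a homogeneous flux which vanishes outside $\Omega$ and has no normal component on its boundary. Let $Q$ be a homogeneous scalar field, and put $G=Q+\nabla\cdot\mathbf J$. Then

$$\langle G\rangle=\langle G(1-\phi)+Q\phi-\mathbf J\cdot\nabla\phi\rangle .$$

The Schwarz inequality gives $\langle G\rangle^2\le E[\phi]\,\langle G^2/p+Q^2/U+J^2/D\rangle$. By Eq. (17),

$$\frac1W\le\frac N{\langle G\rangle^2},\qquad N=\frac{\operatorname{Var}G}p+\left\langle\frac{Q^2}U\right\rangle+\frac{\langle J^2\rangle}D. \tag{18}$$

The usual trial flux $\sum_i\mathbf j_i$ is not admissible, because the flux towards one ion crosses the barriers of the others. We use instead

$$\mathbf J=\sum_i\Theta_i\,\mathbf j_i,\qquad\Theta_i=\prod_{l\ne i}\theta_l. \tag{19}$$

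On or within the barrier of ion $i$ we have $\mathbf j_i=0$, while every other term contains $\theta_i=0$. This flux is therefore admissible however the barriers overlap. Its divergence is $-\sum_i\sigma_i+X+Y$, where

$$X=\sum_i(1-\Theta_i)\sigma_i,\qquad Y=\sum_{i\ne l}\Theta_{il}\,\mathbf j_i\cdot\nabla\theta_l,$$

and $\Theta_{il}$ is the product with ions $i$ and $l$ omitted.

The full product $\Theta=\prod_l\theta_l$ has moments

$$e_1=\langle\Theta\rangle=fe^{-\eta},\qquad e_2=\langle\Theta^2\rangle=fe^{-5\eta/3}.$$

Here $f=\exp[-\tfrac{4\pi}3n_s(b_0^3-\rho_c^3)]$ is the diffusive fraction, and $e^{-\eta}\le f\le1$. With $h=\langle(1-\Theta)^2\rangle=1-2e_1+e_2$, we have

$$1-e_1\le2\eta,\qquad1-e_2\le\tfrac83\eta,\qquad h\le\min\{1,\tfrac43\eta\}. \tag{20}$$

The last bound holds because $h\le1-2e^{-2\eta}+e^{-8\eta/3}$, a concave function which vanishes at $\eta=0$ with slope $4/3$.

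Let $G_0=\sum_is_i$. The Poisson rules and Eq. (12) give $\langle G_0\rangle=n_s\kappa$, $\langle X\rangle=\langle Y\rangle=0$, and

$$\begin{aligned}\operatorname{Var}G_0&=n_s\int s^2,\qquad\langle J^2\rangle=n_se_2DK,\qquad\langle G_0X\rangle=n_s(1-e_1)pK,\\ \langle X^2\rangle&=n_sh\int\sigma^2+n_s^2e_2\left(\int\mathbf j\cdot\nabla\theta\right)^2,\\ \langle Y^2\rangle&=\frac{n_s^2e_2}3\left[\int j^2\int|\nabla\theta|^2+\left(\int\mathbf j\cdot\nabla\theta\right)^2\right].\end{aligned} \tag{21}$$

The two-ion integrands in $\langle G_0X\rangle$ and $\langle X^2\rangle$ are $\sigma_1s_2(1-e_1\theta_2)$ and $\sigma_1\sigma_2[1-e_1(\theta_1+\theta_2)+e_2\theta_1\theta_2]$. They have been evaluated using $\int\sigma=0$ and $\int\theta\sigma=\int\mathbf j\cdot\nabla\theta$. Parity removes the cross terms in $J^2$ and makes $Y$ orthogonal to $G_0+X$. It also leaves in $Y^2$ only products belonging to the same pair of ions, whose angular average gives the factor $1/3$.

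To prove Eq. (8), take $Q=\sum_iq_i$, so that $G=G_0+X+Y$. The Schwarz inequality gives $Q^2/U\le\sum_iq_i^2/V_i$. Adding the terms in Eq. (21), and using $pK+\int\sigma^2=\int q\sigma\le\int_dq^2$, we obtain

$$N\le n_s\kappa+\frac{n_sh}p\int_dq^2+\frac{n_s^2e_2}{3p}\left[\int j^2\int|\nabla\theta|^2+4\left(\int\mathbf j\cdot\nabla\theta\right)^2\right]. \tag{22}$$

Equations (13), (14) and (20) then give

$$N\le n_s\kappa+\frac{(n_s\kappa_d)^2}p\left[\frac h{3\eta}+e_2\left(\frac{54}{77}+\frac4{27}\right)\right]\le n_s\kappa+\frac{g\,(n_s\kappa)^2}p.$$

Substitution in Eq. (18) proves Eq. (8).

To prove Eq. (9), take $Q=\sum_iq_i-X-Y$, so that $G=G_0$. Write $Q=Q_1+Q_2-Y$, with

$$Q_1=\sum_{\rm shell}q_i+\sum_{\rm outer}\Theta_iq_i,\qquad Q_2=\sum_{\rm outer}(1-\Theta_i)s_i,$$

where the outer ions are those farther than $b_0$ from the nucleus. We have $0\le Q_1\le U$ and $1-\Theta_i\le\sum_{l\ne i}(1-\theta_l)\le t_bU$. With the Schwarz inequality and Eqs. (13) and (20), these give

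$$\begin{aligned}\langle Q_1^2/U\rangle&\le n_s\int_{\rm shell}Vu^2+n_se_2\int_dVu^2,\\ \langle Q_1Q_2/U\rangle&\le\langle Q_2\rangle=(1-e_1)n_s\kappa_d,\\ \langle Q_2^2/U\rangle&\le t_b\left[(1-e_1)n_s\int_ds^2+(n_s\kappa_d)^2\right]\le\tfrac53t_b(n_s\kappa_d)^2.\end{aligned}$$

Since $U$ is even in the position of each ion, the parity rule still applies to the terms containing $Y$. For one pair of ions,

$$\frac{(\mathbf j_i\cdot\nabla\theta_l+\mathbf j_l\cdot\nabla\theta_i)^2}U\le\frac{(\mathbf j_i\cdot\nabla\theta_l)^2}{V_l}+\frac{(\mathbf j_l\cdot\nabla\theta_i)^2}{V_i},$$

so that Eq. (14) gives $\langle Y^2/U\rangle\le\frac{54}{35}t_b(n_s\kappa_d)^2$. Also $\kappa_d\le\int_dV$, which is $t_bn_s\kappa_d\le\eta$. Collecting terms and using Eq. (16),

$$N\le n_s\kappa+n_s\kappa_d\left[2(1-e_1)-\tfrac12(1-e_2)+\left(\tfrac53+\tfrac{54}{35}\right)\eta\right].$$

The first two terms in the bracket sum to $h+\frac12(1-e_2)\le\frac83\eta$. The bracket is therefore less than $6\eta$, which proves Eq. (9).

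It remains to establish the inversion. The function $\kappa$ is concave in $C$ and vanishes as $C\to0$. By Eq. (15) it is strictly increasing and unbounded, so $C_\pm$ exist and are unique. Equation (7) gives $C\ge C_-$. Equations (8) and (9) give $n_s\kappa(p;C)\le\lambda W$, or $C\le C_+$. Finally, the two parts of Eq. (15) give

$$n_s\kappa(p;\Lambda C_-)\ge\Lambda^{1/4}\min\left\{1,\frac{\Lambda^{1/4}}{(1+x)^{1/2}}\right\}n_s\kappa(p+W;C_-)\ge\lambda W.$$

Hence $C_+\le\Lambda C_-$, and Eq. (11) is proved.

## IV. Results and Discussion

Table 1 lists the guaranteed values of $C_+/C_-$. The ratio $x$ is chosen in the analysis, since it falls continuously to zero as $p$ increases. The quantity $x/(1+x)=1-pF$ is the recovered fraction of the magnetization, averaged with weight $pe^{-pt}$. At $x=0.05$ the estimate $(C_+C_-)^{1/2}$ is within 15% of $C$ for every sample described by Eq. (1).

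**Table 1.** Upper bounds on $C_+/C_-$ from Eq. (11), rounded upwards.

| $x=W/p$ | any $\eta$ | $\eta\ge1$ | $\eta\ge3$ | $\eta\to0$ |
|---|---|---|---|---|
| 0.10 | 1.75 | 1.23 | 1.13 | 1.10 |
| 0.05 | 1.31 | 1.11 | 1.07 | 1.05 |
| 0.02 | 1.12 | 1.05 | 1.03 | 1.02 |

The smallest useful $x$ is set by the precision of the data. An error of at most $\delta$ in $M(t)$ changes $pF$ by at most $\delta$, so the relative error in a small $x$ is about $\delta/x$. This requirement is the same for all samples. An analysis of the initial slope lacks this property, since the linear regime lasts only for a time of order $\rho_c^6/C$, during which an arbitrarily small fraction of the signal may recover.

The correlation time follows from Eq. (2) once the side of the relaxation maximum is known. We have

$$\left|\frac{d\ln C}{d\ln\tau_e}\right|=\frac{|1-\omega_n^2\tau_e^2|}{1+\omega_n^2\tau_e^2}.$$

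If the resulting interval lies in $\omega_n\tau_e\ge5$ or in $\omega_n\tau_e\le1/5$, its ends therefore differ by a factor of at most $\Lambda^{13/12}$. This is 1.34 at $x=0.05$. For an Orbach law $\tau_e\propto\exp(\Delta/k_BT)$, two such intervals at 5 K and 10 K would fix $\Delta/k_B$ to within $\pm3$ K. Near the maximum the interval remains valid but is wider.

Barrier overlap is likely to be important in the REMG. With roughly five cation sites per nm$^3$, the 1% and 6% compositions of Ref. 1 have $n_s\approx0.2$ and $1.2$ nm$^{-3}$. A barrier radius of 0.86 nm has been reported for Ho ions in LiYF$_4$,$^{7}$ and exclusion radii of 0.55 to 1.35 nm for various doped crystals.$^{18}$ The illustrative value $b_0=1$ nm gives $\eta\approx0.8$ and 5, so that neither glass would be dilute.

The bounds also show when the theory of isolated centres may be trusted. That theory gives$^{5,7}$ $\kappa(0)=4\pi Da$, with

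$$a=\frac{\Gamma(3/4)}{2\Gamma(5/4)}\left(\frac CD\right)^{1/4}\frac{I_{3/4}(\xi)}{I_{-3/4}(\xi)},\qquad\xi=\frac{(C/D)^{1/2}}{2b_0^2}, \tag{23}$$

where $I_\nu$ is a modified Bessel function. The limits of $\kappa(0)$ are $8.49\,C^{1/4}D^{3/4}$ [DL] and $4\pi C/(3b_0^3)$ [RD]. The [DL] prefactor printed in Ref. 1 is $4\pi/3$, which at given $D$ would overestimate $C$ by a factor of about 17.

Define the mean relaxation time $T_1=\int_0^\infty M\,dt$. We find

$$(1-\eta)(1-2\epsilon)\le4\pi n_sDa\,T_1\le1+6\eta,\qquad\epsilon=\left(\frac{4\pi n_sa^3}{1-\eta}\right)^{1/2}. \tag{24}$$

The right-hand inequality is Eq. (9) as $p\to0$, and always holds. The left-hand one requires $\eta<1$ and $\epsilon\le3/8$.

To prove it, note that $(p-D\nabla^2)w=q$ for $r>b_0$. Expand in the radial functions $\chi_k=\sin(kr+\delta_k)/(kr)$ with $\chi_k'(b_0)=0$. These satisfy $|\chi_k|\le1$, because $\chi_k^2+(\chi_k'/k)^2$ decreases from $(1+k^2b_0^2)^{-1}$. Parseval's relation then gives

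$$\frac{d\kappa_d}{dp}=\int_dw^2\le\frac{\kappa_d^2}{2\pi^2}\int_0^\infty\frac{k^2dk}{(p+Dk^2)^2}=\frac{\kappa_d^2}{8\pi D^{3/2}p^{1/2}}.$$

Integration yields $4\pi Da/\kappa_d(p)\ge1-a(p/D)^{1/2}$. At $p_1=4\pi n_sDa/[(1-\eta)(1-2\epsilon)]$ we have $a(p_1/D)^{1/2}\le2\epsilon$, so that $n_s\kappa_d\le(1-\eta)p_1$. The shell adds at most $\eta p_1$, giving $n_s\kappa(p_1)\le p_1$. On the other hand, Eq. (7) gives $n_s\kappa(1/T_1)\ge1/T_1$. Since $\kappa(p)/p$ is strictly decreasing by Eq. (15), $1/T_1\le p_1$, as required. The correction of order $(n_sa^3)^{1/2}$ has the form found by Felderhof and Deutch$^{19}$ for absorbing spheres.

Equality in Eq. (7) is the effective medium approximation familiar from the theory of sink strengths,$^{13}$ and is seen here to be an upper bound. For absorbing spheres the one-centre rate is a lower bound,$^{12}$ which might suggest that $W\ge n_s\kappa(p)$. With barriers this is false, and the order $1/p$ of the last term in Eq. (8) cannot be improved.

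To see this, take $\rho_c=b_0$ and consider the components of $\Omega$ on which $U>2\langle U\rangle$ throughout. They occupy a fraction $\alpha>0$ of $\Omega$, since a cage of sufficiently many ions encloses such a pocket. Let $U_1$ be the mean of $U$ on these components and $U_2$ its mean on the remainder. A trial function which is constant on each of the two sets gives $F\ge\alpha/(p+U_1)+(1-\alpha)/(p+U_2)$, or

$$W\le\langle U\rangle-\frac{\alpha(1-\alpha)(U_1-U_2)^2}{p+U_1+U_2-\langle U\rangle}. \tag{25}$$

This holds for every $D$. As $D\to\infty$, however, $n_s\kappa(p)\to\langle U\rangle$, because $4\pi Da\le\kappa(p)\le\int V$. The difference $1/W-1/(n_s\kappa)$ thus remains at least of order $1/p$ at large $p$.

In Ref. 1 the NSLR rate was found to be proportional to the Nd concentration, and no evidence of coupling between the ions was seen. Proportionality is not a general criterion for independent ions, which give a rate proportional to $n_s^2$ when diffusion is absent and $\rho_c$ is small.$^{10}$ A test valid in all regimes follows from the fact that $\kappa$ does not depend on $n_s$. If two samples with concentrations $n_1$ and $n_2$ share the same $C$, $D$, $b_0$ and $\rho_c$, Eqs. (7) and (8) require

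$$\frac{W_1(p)}{n_1}\left[1-1.3\,\frac{W_2(P)}P\right]\le\frac{W_2(P)}{n_2},\qquad P=p+W_1(p), \tag{26}$$

for every $p$, and likewise with the samples interchanged. Only the two recovery curves and the ratio $n_1/n_2$ enter. Within the model, a violation shows that one of the four parameters depends on concentration, as $C$ would if spin-spin coupling contributed to $\tau_e$.

In a glass, $\tau_e$ may vary from site to site, and the dipolar rate depends on direction. Suppose that each ion independently carries its own rate $V=C(\hat{\mathbf r})/r^6$, with $C(\hat{\mathbf r})$ even and uniformly bounded, while the barriers remain equal spheres. An overbar denotes the average over ions. Equation (12), the parity rule and the boundary condition on $\mathbf J$ still hold, so Eq. (7) is valid with $\bar\kappa$. In the steps leading to Eq. (22), isotropy of $V$ was used only for $\langle Y^2\rangle$. The Schwarz inequality bounds this by $\frac23n_s^2\,\overline{\int j^2}\int|\nabla\theta|^2$, and the two-ion part of $\langle X^2\rangle$ by $n_s^2\,\overline{\int j^2}\int|\nabla\theta|^2$. Equation (8) therefore holds with $\bar\kappa$, and with $g$ replaced by

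$$g'=\frac1{\bar\kappa^2}\left[\frac{16\pi}9b_0^3\,\overline{\int_dq^2}+\frac{240\pi}{11}b_0\,\overline{\int j^2}\right]. \tag{27}$$

This is again a one-ion quantity, independent of concentration. The recovery curve then constrains $\bar\kappa$, an average over the distribution of correlation times.

The bounds control the error made in solving Eq. (1), and do not test that equation itself. It assumes a continuum of nuclei, sharp barriers and uncorrelated ion positions. The last assumption is reasonable for glasses strongly diluted with La or Y, and less so when most cation sites are magnetic. Values of $n_s$, $D$, $b_0$, $\rho_c$ and $C_0$ must be supplied. If they are known only within limits, the monotonicity of $\kappa$ allows those limits to be carried through Eq. (10), using $g=1.3$. The correlation times of Ref. 1 have not been recalculated, since that would require the original recovery curves.

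## V. Conclusion

Two-sided bounds on nuclear relaxation by randomly placed paramagnetic ions have been established for the three-zone model, with no restriction on concentration, diffusion rate or barrier overlap. They replace the fitted recovery function and the [DL] and [RD] expressions by one integral of the data and one radial equation. The spectral density of the ion is obtained within a factor of at most $(1-1.3W/p)^{-4}$, where $W/p$ is chosen in the analysis, and the correlation time follows from it. The same bounds give explicit limits on the error of the dilute theory, and a test for concentration dependent ion dynamics which has no adjustable parameters.
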